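# A short proof of the Gauss–Nagler theorem on estimating equations of diverging dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauss and Nagler proved existence, consistency, uniqueness and asymptotic normality for roots of estimating equations whose dimension grows with the sample size. Their proof imports the matrix Bernstein inequality and a mixed-entropy bound from generic chaining. We prove the same theorem, under slightly weaker hypotheses, without citing any concentration or empirical-process theorem. A cancellation in a trace inequality replaces the first tool, and a self-bounding inequality replaces the second. The same lemmas give the penalized rate, selection consistency and oracle theorems.

## 1. The theorem

Let $X_1,\dots,X_n$ be independent, and let $\phi(x;\theta)\in\mathbb R^p$ be continuous in $\theta\in\mathbb R^p$. The model, including $p$ and the target $\theta^*$, may depend on $n$. We write "whp" for "with probability tending to one", $\|\cdot\|$ for the Euclidean or spectral norm, and $\mathbb B(\rho)=\{u:\|u\|\le\rho\}$. Put

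$$\phi_i(u)=\phi(X_i;\theta^*+u),\qquad \Phi=\frac1n\sum_i\phi_i,\qquad \mathcal I=\frac1n\sum_i\operatorname{Cov}\phi_i(0),$$

$$r=\sqrt{\operatorname{tr}\mathcal I/n},\qquad \ell=1+\ln p.$$

Assume $E\Phi(0)=0$. Let $U\subset\mathbb R^p$ contain $\mathbb B(Cr)$ for each fixed $C$ and all large $n$.

**(A1)** There are symmetric matrices $H_i=H_n(X_i)$, with average $\bar H$, a constant $c>0$, and $B_n=o(n/\ell)$ such that:

- (i) $u^\top[\phi_i(u)-\phi_i(0)]\le u^\top H_iu$ for all $u\in U$.
- (ii) $\limsup_n\lambda_{\max}(E\bar H)\le-c$.
- (iii) $\sum_iP(\|H_i\|>B_n)\to0$, and
$$\sup_{\|u\|=1}\sum_iE(u^\top H_iu)^2=O(n^2),\qquad \Big\|\sum_iE\big[H_i^2\mathbf 1_{\|H_i\|\le B_n}\big]\Big\|=o(n^2/\ell).$$

For normality, assume that $E\Phi$ has a continuous Jacobian $J$. Put $\bar J(u)=\int_0^1J(tu)\,dt$, so that $E\Phi(u)=\bar J(u)u$. Let $A_n\in\mathbb R^{q\times p}$ with $q$ fixed. Let $\tilde\phi_i$ denote either $\phi_i$ or $\phi_i-E\phi_i$.

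**(A2)** For every fixed $C$, uniformly over distinct $u,v\in\mathbb B(Cr)$,

$$\frac1n\sum_i\frac{E\|A_n[\tilde\phi_i(u)-\tilde\phi_i(v)]\|^2}{\|u-v\|^2}=o\Big(\frac1{r^2p}\Big),\qquad \|A_n[\bar J(u)-J(0)]\|=o\Big(\frac1{\sqrt n\,r}\Big).$$

Moreover, for some $D_n=o(\sqrt n/(rp))$,

$$\sum_iP\big(A_n\tilde\phi_i\text{ is not }D_n\text{-Lipschitz on }\mathbb B(Cr)\big)\to0.$$

**(A3)** $\max_iE\|A_n\phi_i(0)\|^4=o(n)$.

**Main Theorem** ([GN, Theorems 1–3]). *Assume (A1).*

**(a)** *Whp, $\Phi$ has a zero in $U$, and every zero in $U$ has norm at most $2\|\Phi(0)\|/c$. This bound is $O_p(r)$.*

**(b)** *Suppose also that, for some $a_n\to\infty$ and all $u,v\in\mathbb B(a_nr)$,*

$$(u-v)^\top[\phi_i(u)-\phi_i(v)]\le(u-v)^\top H_i(u-v).\tag{1}$$

*Then whp the zero in $U$ is unique.*

**(c)** *If (A2) and (A3) hold and $A_n\mathcal IA_n^\top\to\Sigma$, then every estimator $\hat u$ that is whp a zero in $U$ satisfies*

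$$\sqrt n\,A_nJ(0)\hat u\to_dN(0,\Sigma).$$

These are the hypotheses of [GN] with three small relaxations. We do not require $p\to\infty$. In (iii), we have $O(n^2)$ in place of $o(n^2)$, and the norm of a sum in place of the sum of the norms.

### Previous work

The subject goes back to Huber [H]. Portnoy [P] treated regression M-estimators, He and Shao [HS] general M-estimators, and Fan and Peng [FP] penalized likelihood. The theorem in the above generality is due to Gauss and Nagler, and theirs is the only proof I know. It uses five supplementary lemmas and two substantial external results.

The first is the matrix Bernstein inequality. The established routes to such bounds use one of the following:

- the Golden–Thompson inequality [AW, O];
- Lieb's concavity theorem [T1];
- exchangeable pairs [MJCFT, PMT];
- symmetrization and the matrix Khintchine inequality [T2].

The second is the mixed-entropy maximal inequality [VW, Theorem 2.14.21]. It is applied in [GN] after a truncation argument and covering estimates in two function norms.

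### What is new

We keep the outline of [GN]: bound the curvature, find a root, and linearize. The contribution is a direct proof of the probabilistic estimates that carry this outline.

1. **Curvature.** Lemma 1 follows from the spectral theorem and the convexity of $e^x$. Testing against $D+D^2$ makes the troublesome term cancel, so none of the four tools listed above is needed.
2. **Uniformity.** In Lemma 4, a single number $K$ controls the supremum at every location and scale, and it satisfies $K\le5^d\sqrt{MK}$. This replaces the chains and entropy integrals.
3. **Truncation.** Inequality (4) is centred at the true means. The empirical process is therefore never truncated, and it has no bias to estimate.

Inequalities of these types are known. The novelty claimed lies in the short derivations and in the resulting proof of the theorem. Beyond elementary linear algebra and probability, we use two classical facts, versions of which are also used in [GN].

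- **Brouwer's theorem.** A continuous self-map of a closed Euclidean ball has a fixed point. Section 5 shows that this cannot be avoided.
- **Lyapunov's central limit theorem.** If independent centred vectors $\xi_{ni}\in\mathbb R^q$ satisfy $\sum_i\operatorname{Cov}\xi_{ni}\to\Sigma$ and $\sum_iE\|\xi_{ni}\|^4\to0$, then $\sum_i\xi_{ni}\to_dN(0,\Sigma)$.

Sections 2 and 3 contain the whole proof.

## 2. Existence, rate and uniqueness

**Lemma 1.** *If $A,D$ are symmetric and $\|D\|\le\frac12$, then*

$$\operatorname{tr}e^{A+D}\le\operatorname{tr}\big[e^A(I+D+2D^2)\big].$$

*Proof.* Put $B=A+D$, and take orthonormal eigenbases $Ax_j=a_jx_j$ and $By_k=b_ky_k$. Write $M_{jk}=x_j^\top My_k$ and $w_{jk}=x_j^\top y_k$. Then $\operatorname{tr}MN=\sum M_{jk}N_{jk}$ for symmetric $M,N$, and

$$D_{jk}=(b_k-a_j)w_{jk},\qquad (e^A)_{jk}=e^{a_j}w_{jk},\qquad (e^B)_{jk}=e^{b_k}w_{jk}.$$

Multiplying $e^{b_k}-e^{a_j}\le(b_k-a_j)e^{b_k}$ by $w_{jk}^2$ and summing gives

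$$\operatorname{tr}e^B\le\operatorname{tr}e^A+\operatorname{tr}De^B.\tag{2}$$

Let $Y=D+D^2$, so that $Y^2\preceq3D^2$. The trapezoid bound $|e^b-e^a|\le\frac12|b-a|(e^a+e^b)$ gives

$$\begin{aligned}\operatorname{tr}Y(e^B-e^A)&\le\tfrac12\sum_{j,k}|Y_{jk}D_{jk}|(e^{a_j}+e^{b_k})\le\tfrac14\sum_{j,k}(Y_{jk}^2+D_{jk}^2)(e^{a_j}+e^{b_k})\\&=\tfrac14\operatorname{tr}(Y^2+D^2)(e^A+e^B)\le\operatorname{tr}D^2(e^A+e^B).\end{aligned}$$

The term $\operatorname{tr}D^2e^B$ cancels from the two ends, leaving $\operatorname{tr}De^B\le\operatorname{tr}(D+2D^2)e^A$. Insert this in (2). ∎

Here (2) is Klein's inequality, and the bound with factor $\frac14$ is the mean value trace inequality of [PMT]. The next step is the iteration of [AW], with a variance compensator as in [O].

**Lemma 2.** *If $Z_i$ are independent centred symmetric $p\times p$ matrices with $\|Z_i\|\le\frac14$, then*

$$E\exp\lambda_{\max}\Big(\sum_iZ_i\Big)\le p\exp\Big(4\Big\|\sum_iEZ_i^2\Big\|\Big).$$

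*Proof.* Put $V_i=EZ_i^2\preceq I/16$ and $D_i=Z_i-4V_i$. Then $\|D_i\|\le\frac12$ and

$$E(D_i+2D_i^2)=-2V_i+32V_i^2\preceq0.$$

By Lemma 1 and independence, $E\operatorname{tr}e^{D_1+\dots+D_i}$ is nonincreasing in $i$, so it is at most $\operatorname{tr}I=p$. The claim follows because $e^{\lambda_{\max}(M)}\le\operatorname{tr}e^M$ and $\lambda_{\max}(\sum Z_i)\le\lambda_{\max}(\sum D_i)+4\|\sum V_i\|$. ∎

The next lemma is the standard fixed-point argument.

**Lemma 3.** *Let $F$ be continuous on a set $U\ni0$, and suppose $u^\top[F(u)-F(0)]\le-\kappa\|u\|^2$ on $U$, where $\kappa>0$. Put $\rho=\|F(0)\|/\kappa$. Every zero of $F$ in $U$ lies in $\mathbb B(\rho)$. If $\mathbb B(\rho)\subset U$, such a zero exists.*

*Proof.* We have $u^\top F(u)\le\kappa\|u\|(\rho-\|u\|)$, which proves the first claim. If $\rho=0$, then $0$ is a zero. Otherwise let $\Pi$ be the nearest-point projection onto $\mathbb B(\rho)$. Brouwer's theorem gives $u=\Pi(u+F(u))$. Either $F(u)=0$, or $\|u\|=\rho$ and $F(u)$ is a positive multiple of $u$. The inequality excludes the second case. ∎

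**Proof of (a).** Put $H_i'=H_i\mathbf 1_{\|H_i\|\le B_n}$ and $\Delta=n^{-1}\sum(H_i'-EH_i')$. Fix $t>0$ and let $Z_i=t\ell(H_i'-EH_i')/n$. By (A1), $\|Z_i\|\le2t\ell B_n/n\to0$ and $\|\sum EZ_i^2\|=o(\ell)$. Lemma 2 and Markov's inequality give

$$P\big(\lambda_{\max}(\Delta)>c/4\big)\le\exp\{\ell(1+o(1)-tc/4)\}.$$

Since $\ell\ge1$ and $t$ is arbitrary, this probability tends to zero.

Whp $H_i'=H_i$ for all $i$. Also, by Cauchy–Schwarz, uniformly over unit vectors $u$,

$$\Big|\frac1n\sum_iE\,u^\top(H_i-H_i')u\Big|^2\le\frac1{n^2}\sum_iE(u^\top H_iu)^2\cdot\sum_iP(\|H_i\|>B_n)\to0.$$

Thus whp $\|\bar H-E\bar H-\Delta\|=o(1)$, and (ii) yields

$$\bar H\preceq-\tfrac c2I\quad\text{whp}.\tag{3}$$

On this event, (i) lets us apply Lemma 3 to $\Phi$, with $\rho=2\|\Phi(0)\|/c$. Independence gives $E\|\Phi(0)\|^2=r^2$. Hence $\rho=O_p(r)$, and $\mathbb B(\rho)\subset U$ whp. ∎

**Proof of (b).** By (a), whp all zeros in $U$ lie in $\mathbb B(a_nr)$. For two such zeros $u,v$, (1) and (3) give

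$$0=(u-v)^\top[\Phi(u)-\Phi(v)]\le-\tfrac c2\|u-v\|^2.\qquad∎$$

## 3. Asymptotic normality

The inequality $e^y\mathbf 1_{y\le1}\le1+y+y^2$ holds for every real $y$. Let $Y_i$ be independent and square integrable, and let $G$ be any event on which all $Y_i\le1$. Then

$$E\Big[\mathbf 1_G\,e^{\sum(Y_i-EY_i)}\Big]\le\prod_ie^{-EY_i}(1+EY_i+EY_i^2)\le e^{\sum EY_i^2}.\tag{4}$$

Let $T$ be the closed unit ball of $\mathbb R^d$. Bounds like the following are usually obtained by chaining; see [VW].

**Lemma 4.** *Let $Z$ be a continuous real process on $T$ with $Z(0)=0$. Suppose that on an event $G$ it is Lipschitz with some nonrandom constant. Suppose also that*

$$E\big[\mathbf 1_G\,e^{2(Z(v)-Z(u))/\rho}\big]\le M\quad\text{whenever }\rho>0\text{ and }\|v-u\|\le\rho.$$

*Then $E[\mathbf 1_G\,e^{\sup_TZ}]\le25^dM$.*

*Proof.* Define

$$W(u,\rho)=\sup_{v\in T,\ \|v-u\|\le\rho}\frac{Z(v)-Z(u)}\rho,\qquad K=\sup_{u\in T,\ \rho>0}E\big[\mathbf 1_G\,e^{W(u,\rho)}\big].$$

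The Lipschitz assumption makes $K$ finite.

Given $u$ and $\rho$, take a maximal $\rho/2$-separated set $\{u_j\}$ in $T\cap(u+\mathbb B(\rho))$. It has at most $5^d$ points, because the open balls of radius $\rho/4$ around them are disjoint and lie in $u+\mathbb B(5\rho/4)$. By maximality,

$$W(u,\rho)\le\max_j\Big\{\frac{Z(u_j)-Z(u)}\rho+\frac12W(u_j,\rho/2)\Big\}.$$

Exponentiate, bound the maximum by the sum, and apply Cauchy–Schwarz to each term. This gives $K\le5^d\sqrt{MK}$, so $K\le25^dM$. Finally, $\sup_TZ=W(0,1)$. ∎

**Corollary 5.** *Let $f_i:T\to\mathbb R^N$ be independent continuous random maps with $f_i(0)=0$, and put $L=d+\ln N$. Suppose that, for some nonrandom $\delta_n\to0$, whp all coordinates $f_{ik}$ are $(\delta_n/L)$-Lipschitz, and*

$$\max_k\sum_iE|f_{ik}(u)-f_{ik}(v)|^2\le(\delta_n/L)\|u-v\|^2\qquad(u,v\in T).$$

*Then $\sup_T\|\sum_i(f_i-Ef_i)\|_\infty\to_p0$.*

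*Proof.* Let $G$ be the event that all the Lipschitz bounds hold. Fix $t>0$ and consider $Z=\pm tL\sum_i(f_{ik}-Ef_{ik})$. The second-moment bound makes each $Ef_{ik}$ Lipschitz, so on $G$ the process $Z$ has a nonrandom Lipschitz constant.

For $\|v-u\|\le\rho$, put $Y_i=\pm2tL[f_{ik}(v)-f_{ik}(u)]/\rho$. Then $\sum EY_i^2\le4t^2\delta_nL$, and for large $n$ we have $Y_i\le2t\delta_n\le1$ on $G$. By (4), Lemma 4 applies with $M=e^{4t^2\delta_nL}$. Markov's inequality and a union bound over $k$ and the sign give

$$P\Big(G\cap\Big\{\sup_T\Big\|\sum_i(f_i-Ef_i)\Big\|_\infty>\varepsilon\Big\}\Big)\le2N\,25^dMe^{-t\varepsilon L}\le2e^{L(4+o(1)-t\varepsilon)}.$$

Since $L\ge1$ and $t$ is arbitrary, this tends to zero. ∎

**Proof of (c).** Fix $C$ and put $f_i(w)=n^{-1/2}A_n[\tilde\phi_i(Crw)-\tilde\phi_i(0)]$. By (A2), the second-moment constant in Corollary 5 is $C^2r^2\,o(1/(r^2p))=o(1/p)$. Whp the Lipschitz constants are at most $CrD_n/\sqrt n=o(1/p)$. So the corollary applies with $d=p$ and $N=q$.

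For $u=Crw$ and either choice of $\tilde\phi_i$,

$$\sqrt nA_n[\Phi(u)-\Phi(0)-J(0)u]=\sum_i(f_i-Ef_i)(w)+\sqrt nA_n[\bar J(u)-J(0)]u.$$

Uniformly in $w\in T$, the first term on the right is $o_p(1)$ by the corollary, and the second is $o(1)$ by (A2). Since $C$ is arbitrary,

$$\sqrt nA_n[\Phi(\hat u)-\Phi(0)-J(0)\hat u]\to_p0\quad\text{whenever }\|\hat u\|=O_p(r).\tag{5}$$

The vectors $\xi_{ni}=n^{-1/2}A_n[\phi_i(0)-E\phi_i(0)]$ sum to $\sqrt nA_n\Phi(0)$, and their covariances sum to $A_n\mathcal IA_n^\top$. By (A3), $\sum E\|\xi_{ni}\|^4\le16n^{-2}\sum E\|A_n\phi_i(0)\|^4\to0$. Lyapunov's theorem gives

$$\sqrt nA_n\Phi(0)\to_dN(0,\Sigma).\tag{6}$$

By (a), we may use (5) for the zero $\hat u$. Since $\Phi(\hat u)=0$ whp, (5) and (6) prove (c). ∎

This completes the proof of the Main Theorem.

## 4. The penalized theorems

No further lemma is needed for Theorems 4, 5 and 7 of [GN].

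Let $p\to\infty$, and let $\theta^*$ be supported on $S=\{1,\dots,s\}$. Write $S^c$ as a union of possibly overlapping groups $g$, with tuning parameters $\lambda_g$. Let $Q(u)$ be the penalty at $\theta^*+u$, and let $\partial Q$ be its generalized gradient. A *solution* is a point $u$ with $\Phi(u)\in\partial Q(u)$. Set

$$\sigma^2=\max_k\frac1n\sum_iE\phi_{ik}(0)^2,\qquad \tilde r=\sqrt{\operatorname{tr}\mathcal I_{SS}/n}+\sqrt s\,\|\nabla_SQ(0)\|_\infty,$$

and let $\eta\ge2\sigma\sqrt{\ln p/n}$. Let $U'=\{u:u_{S^c}=0,\ \|u\|\le a_n\tilde r\}$, where $a_n\to\infty$. The *reduced problem* consists of the maps $(\phi_i)_S$ on $U'$, viewed as a ball in $\mathbb R^s$. The conditions are as follows.

**(A4)** The set $U$ lies in the cone $\{\|u\|_1\le\sqrt\nu\|u\|\}$, and (A1)(i) and (ii) hold. For some $\tilde B_n=o(n/(\nu\ln p))$,

$$\max_{j,k}\sum_iE(H_i)_{jk}^2=o\Big(\frac{n^2}{\nu^2\ln p}\Big),\qquad\sum_iP\Big(\max_{j,k}|(H_i)_{jk}|>\tilde B_n\Big)\to0.$$

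**(A5)** $\sum_iP(\|\phi_i(0)\|_\infty>\tau)\to0$, where $\tau=\sigma\sqrt{n/(4\ln p)}$.

**(A6–7)** For $u\in U'$, the matrix $\bar J(u)_{SS}$ is invertible. Put $R_g(u)=\bar J(u)_{gS}\bar J(u)_{SS}^{-1}$. For some $\alpha\in[0,1)$, all $g$ and all $u\in U'$,

$$\|R_g(u)\nabla_SQ(u)\|\le\alpha\lambda_g,\qquad4\eta\max\big\{\sqrt{|g|},\ \|R_g(u)\|_{\infty\to2}\big\}\le(1-\alpha)\lambda_g.$$

**(A8)** With $L=s+\ln p$, uniformly over $k$ and distinct $u,v\in U'$,

$$\frac1n\sum_i\frac{E|\tilde\phi_{ik}(u)-\tilde\phi_{ik}(v)|^2}{\|u-v\|^2}=o\Big(\frac{n\eta^2}{\tilde r^2L}\Big).$$

For some $\tilde D_n=o(n\eta/(\tilde rL))$, whp all $\tilde\phi_{ik}$ are $\tilde D_n$-Lipschitz on $U'$.

**(P1)** On $U'$, $\nabla_SQ$ is continuous and $\|\nabla_SQ(u)-\nabla_SQ(0)\|\le\epsilon_n\|u\|$, where $\epsilon_n\to0$.

**(P2)** For $u\in U'$, the set $\partial Q(u)$ contains every $z$ with $z_S=\nabla_SQ(u)$ and $\|z_g\|\le\lambda_g$ for all $g$.

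Condition (P1) follows from the Hessian condition in [GN]. Condition (P2) is printed there one group at a time. We state the joint form that their proof uses; see Section 5.

**Theorem 6.**

**(a)** *Under (A4) and (A5), whp every solution $u\in U$ satisfies $\|u\|\le(3\eta+2\bar b)\sqrt\nu/c$, where $\bar b=\sup\{\|z\|_\infty:z\in\partial Q(v),\ v\in U\}$.*

**(b)** *Assume (A5)–(A8), (P1), (P2), and (A1) for the reduced problem. Then whp there is a solution $\hat u\in U'$, and $\|\hat u\|=O_p(\tilde r)$.*

**(c)** *In (b), suppose also that $\epsilon_n\sqrt n\,\tilde r\to0$, that $\|A_n\|=O(1)$, and that $A_n\mathcal I_{SS}A_n^\top\to\Sigma$. If the reduced problem satisfies (A2) and (A3) with $\tilde r$ in place of $r$, then*

$$\sqrt nA_n\big[J(0)_{SS}\hat u_S-\nabla_SQ(0)\big]\to_dN(0,\Sigma).$$

*Proof.* We first show that (A5) implies

$$\|\Phi(0)\|_\infty\le\tfrac32\eta\quad\text{whp}.\tag{7}$$

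This is trivial if $\sigma=0$. Otherwise apply (4) to $Y_i=\pm\phi_{ik}(0)/\tau$, with $G=\{\max_i\|\phi_i(0)\|_\infty\le\tau\}$. Here $\sum EY_i=0$, $\sum EY_i^2\le4\ln p$ and $\frac32n\eta/\tau\ge6\ln p$. So (7) fails with probability at most $P(G^c)+2p\cdot p^{4-6}\to0$.

(a) Fix $\varepsilon>0$ and apply (4) to $Y_i=\pm3\nu(\ln p)(H_i)_{jk}/(\varepsilon n)$. By (A4), whp all these variables are at most $1$, and $\sum EY_i^2=o(\ln p)$. Hence

$$P\Big(\nu\max_{j,k}|(\bar H-E\bar H)_{jk}|>\varepsilon\Big)\le o(1)+2p^{2+o(1)-3}\to0.$$

Therefore whp $u^\top\bar Hu\le-\frac c2\|u\|^2$ throughout the cone. A solution $u\in U$ has $\|\Phi(u)\|_\infty\le\bar b$, so by (7),

$$\tfrac c2\|u\|^2\le u^\top[\Phi(0)-\Phi(u)]\le\sqrt\nu\,\|u\|\,(\tfrac32\eta+\bar b).$$

(b) As in [GN], we solve the reduced equation and then check the remaining coordinates. Let $F=\Phi_S-\nabla_SQ$ on $U'$. By (3) for the reduced problem and by (P1), Lemma 3 applies whp with $\kappa=c/4$. Since $\|F(0)\|=O_p(\tilde r)$, whp $F$ has a zero $\hat u\in U'$, and $\|\hat u\|=O_p(\tilde r)$.

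Put $\xi=(\Phi-E\Phi)(\hat u)$. For each fixed $C$, (A8) gives the hypotheses of Corollary 5 for

$$f_i(w)=\frac{\tilde\phi_i((C\tilde rw,0))-\tilde\phi_i(0)}{n\eta},\qquad d=s,\quad N=p.$$

Thus $\|\xi-\Phi(0)\|_\infty=o_p(\eta)$, and (7) gives $\|\xi\|_\infty\le2\eta$ whp.

We have $\Phi(\hat u)=\bar J(\hat u)\hat u+\xi$ and $\Phi(\hat u)_S=\nabla_SQ(\hat u)$. Eliminating $\hat u_S$ gives

$$\Phi(\hat u)_g=R_g(\hat u)\nabla_SQ(\hat u)-R_g(\hat u)\xi_S+\xi_g.$$

By (A6–7), the first term has norm at most $\alpha\lambda_g$, and each of the other two has norm at most $(1-\alpha)\lambda_g/2$. By (P2), $\hat u$ is a solution.

(c) By (P1), $\|\Phi(\hat u)_S-\nabla_SQ(0)\|\le\epsilon_n\|\hat u\|=o_p(n^{-1/2})$. The proof of (5) used only (A2), not the definition of $r$. So (5), with $\tilde r$ in place of $r$, and (6) hold for the reduced problem. Together they give the claim. ∎

## 5. Remarks on scope

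**Brouwer's theorem is necessary.** Part (a) of the Main Theorem implies the equivalent no-retraction theorem. Suppose the unit ball centred at $4e_1\in\mathbb R^p$ retracts onto its boundary. Extend the retraction by the identity to a continuous map $h$ on $\mathbb R^p$. On that ball, $\|h(u)-u\|\le2$ and $\|u\|\ge3$. Hence $u^\top h(u)\ge\|u\|^2/3$ everywhere.

Take $X_i\sim N(0,I)$ and $\phi_i(u)=X_i-n^{-1/2}h(\sqrt n\,u)$. Then (A1) holds with $H_i=-I/3$. But $\Phi$ has no zero when $\sqrt n\,\bar X$ lies in the interior of the ball. That event has fixed positive probability, contradicting (a).

**Condition (P2) must be read jointly.** Take $\phi(x;\theta)=x-\theta$ with $X_i\sim N(\theta^*,I)$, and the penalty $\lambda|\sum_{k>s}\theta_k|$. At points supported on $S$, each inactive coordinate projection of the generalized gradient is $[-\lambda,\lambda]$. Yet a solution supported on $S$ would force all inactive sample means to be equal. The joint form holds for Lasso, SCAD, MCP and their group versions.

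**Two further theorems of [GN] are not claimed here.** We do not treat the extension to dependent data, their Theorem 8. Their Theorem 6 asserts uniqueness of penalized solutions under (A4), (A5), a local version of (1), and a bound on the nonconvexity of the penalty. As the following example shows, it needs an extra hypothesis.

Take $Q=0$, $s=1$, $p=n+2$ and $U=\{\|u\|_1\le2\|u\|\}$. Let

$$\phi_i(u)=(\zeta_i-u_1,\ -x_ix_i^\top u_{S^c}),$$

with $\zeta_i$ standard normal and $x_i$ uniform on $\{\pm1\}^{n+1}$, all independent. The hypotheses hold with $H_i=-\operatorname{diag}(1,x_ix_i^\top)$. However, $(\bar\zeta,w)$ is a solution in $U$ whenever $w\perp x_1,\dots,x_n$ and $\|w\|_1\le|\bar\zeta|$. Almost surely there are infinitely many such $w$. The proof in [GN] applies the cone inequality to the difference of two solutions, which need not lie in the cone. This does not affect the results proved above.
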